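\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\W}{\mathcal W}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of Lindberg's integrability theorem]{A short proof of Lindberg's theorem on the integrability of weak Navier-Stokes solutions on $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
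Let $X$ be a suitable $s$-homogeneous Banach space. Lindberg proved that the Navier-Stokes equations on $\R^3$ are solvable in $L^r(0,\infty;X)$ for a non-meagre set of finite energy data if and only if a scale-invariant \emph{a priori} estimate holds. He also proved that this requires $\frac{5}{3r}+\frac{2}{s}\geq 1$, with equality if the bounds are uniform in viscosity. We give a short, self-contained proof of the full theorem. Both restrictions on the exponents follow from the Banach-Steinhaus theorem after testing the equation against the dilates of one vector field. No inviscid limit or relaxed Euler system is needed, and the uniform-in-viscosity estimate needs no proof of its own.

As a by-product we obtain an explicit datum in $L^2_\sigma$ none of whose weak solutions lies in $L^4(0,T;L^4)$.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the main result of Lindberg~\cite{Lin24}, which relates the integrability of weak solutions of the 3D Navier-Stokes equations to \emph{a priori} estimates. The simplification comes from one observation: integrability of a solution imposes an explicit \emph{linear} condition on its initial datum, and this condition already determines the admissible exponents.

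\subsection{Background}
We work on $\R^3$ with the system
\begin{equation}\label{e:NS}
\partial_t\uu+(\uu\cdot\nabla)\uu-\nu\Delta\uu+\nabla p=0,\qquad \nabla\cdot\uu=0,\qquad \uu(\cdot,0)=\uu_0,
\end{equation}
where $\nu>0$. The datum lies in the space $L^2_\sigma$ of solenoidal $L^2$ fields, in which the solenoidal test fields $C^\infty_{c,\sigma}$ are dense. For $0<T\leq\infty$, a \emph{weak solution} of \eqref{e:NS} on $[0,T)$ is a field $\uu\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;\dot H^1)$ such that
\begin{equation}\label{e:Weak}
\int_0^T\int_{\R^3}[\uu\cdot(\partial_t\psi+\nu\Delta\psi)+\uu\otimes\uu:\nabla\psi]\,dx\,dt+\int_{\R^3}\uu_0\cdot\psi(\cdot,0)\,dx=0
\end{equation}
for every solenoidal $\psi\in C_c^\infty(\R^3\times[0,T))$. No energy inequality is imposed. As usual, we take the representative that is weakly continuous in $L^2_\sigma$; see e.g.~\cite{RRS16}. We write $\W_\nu(\uu_0)$ for the set of weak solutions on $[0,\infty)$, which is non-empty by Leray's theorem~\cite{Ler34}, and we set
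\[E_\nu(\uu):=\norm{\uu}_{L^\infty(0,\infty;L^2)}+\sqrt\nu\norm{\nabla\uu}_{L^2(0,\infty;L^2)}.\]

Finiteness of $E_\nu(\uu)$ places $\uu$ in $L^r(0,\infty;L^s)$ for $\frac2r+\frac3s=\frac32$, $2\leq s\leq 6$. Better integrability would have useful consequences. For instance, $\uu\in L^4(0,T;L^4)$ implies the energy equality, by a theorem of Lions~\cite{Lio60}. Building on his work with Guerra and Koch~\cite{GKL23}, Lindberg showed that a Baire generic datum has no such solution. The general theorem behind this fact is our subject.

\subsection{The main result}
We use the terminology of~\cite{Lin24}.

\begin{definition}
Let $X\neq\{0\}$ be a Banach space of vector fields, continuously embedded in $\mathcal S'$. We call $X$ \emph{$p$-homogeneous} if dilations preserve $X$ and $\norm{\vv(\cdot/\lambda)}_X\approx\lambda^{3/p}\norm{\vv}_X$, with constants independent of $\vv\in X$ and $\lambda>0$. We call $X$ \emph{isometrically translation invariant} if translations act on it as isometries. The space $L^r(0,\infty;X)$ has the \emph{Fatou property} if the bound $\norm{\vv}_{L^r(0,\infty;X)}\leq M$ passes to limits of sequences that converge weakly$^*$ in $L^\infty(0,\infty;L^2)$, for every $M$.
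\end{definition}

Given exponents $r,s$ and spaces $X,Z$, we denote the spaces of solutions and data by
\[Y:=L^r(0,\infty;X),\qquad D:=L^2_\sigma\cap Z,\qquad \norm{\uu_0}_D:=\max\{\norm{\uu_0}_{L^2},\norm{\uu_0}_Z\},\]
with the convention that $\norm{\uu}_Y=\infty$ for $\uu\notin Y$. We also set
\[\alpha:=2\left(\frac2r+\frac3s-1\right),\qquad \beta:=3\left(\frac{5}{3r}+\frac2s-1\right).\]

\begin{theorem}[Lindberg]\label{t:Main}
Let $r,s\in[1,\infty]$ with $\alpha>0$. Let $X$ be $s$-homogeneous and let $Z$ be $2$-homogeneous, both isometrically translation invariant. Assume that $Y$ has the Fatou property and $D\neq\{0\}$. Then
\[\text{\eqref{i:1}}\Rightarrow\text{\eqref{i:3}}\qquad\text{and}\qquad
\text{\eqref{i:1}}\Leftrightarrow\text{\eqref{i:2}}\Leftarrow\text{\eqref{i:4}}\Leftrightarrow\text{\eqref{i:5}}\Rightarrow\text{\eqref{i:6}},\]
where the claims are as follows.
\begin{enumerate}[(i)]
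\item\label{i:1} There is $\nu>0$ such that $\{\uu_0\in D:\W_\nu(\uu_0)\cap Y\neq\emptyset\}$ is non-meagre in $D$.

\item\label{i:2} There is $C>0$ such that, whenever $\nu>0$ and $\uu_0\in D$, some $\uu\in\W_\nu(\uu_0)$ satisfies
\[E_\nu(\uu)\leq C\norm{\uu_0}_D,\qquad \norm{\uu}_Y\leq C\nu^{-\beta}\norm{\uu_0}_D^\alpha.\]

\item\label{i:3} $\beta\geq0$, that is, $\frac{5}{3r}+\frac2s\geq1$.

\item\label{i:4} The data $\uu_0\in D$ with
\[\limsup_{\nu\to0}\inf_{\uu\in\W_\nu(\uu_0)}\big(E_\nu(\uu)+\norm{\uu}_Y\big)<\infty\]
form a non-meagre subset of $D$.

\item\label{i:5} There are $\nu_0,C>0$ such that, whenever $\nu>0$, $0<\tilde\nu\leq\nu_0$ and $\uu_0\in D$, some $\uu\in\W_\nu(\uu_0)$ satisfies
\[E_\nu(\uu)\leq C\norm{\uu_0}_D,\qquad \norm{\uu}_Y\leq C(\tilde\nu/\nu)^{\beta}\norm{\uu_0}_D^\alpha.\]

\item\label{i:6} $\beta=0$, that is, $\frac{5}{3r}+\frac2s=1$.
\end{enumerate}
\end{theorem}

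This is~\cite[Theorem 1.2]{Lin24} without three hypotheses that we do not need: $r,s>\frac43$, $\alpha<1$ and a Fatou property for $Z$. The assumption $D\neq\{0\}$ is tacit in~\cite{Lin24}, where the proof picks a non-zero datum. It cannot be omitted: if $Z$ is the space of $L^2$ gradients, then $D=\{0\}$ and \eqref{i:2} holds for all exponents.

In~\cite{Lin24}, the estimates are proved first and the exponents are read off from them. An argument combining category, compactness and scaling is run at a fixed viscosity to get \eqref{i:2}. It is run again, uniformly over an interval of viscosities, to get \eqref{i:5}. Claim \eqref{i:3} is deduced from \eqref{i:2} by an inviscid limit, which produces a solution of a relaxed Euler system with a measure-valued stress. Claim \eqref{i:6} then takes a further limit $\tilde\nu\to0$.

We reverse this order. The motivation is that an eddy of unit energy and size $\lambda$ lives at least for its turnover time $\lambda^{5/2}$, provided that $\lambda\leq\nu^{-2}$, and in that time it accumulates a $Y$-norm of order $\lambda^{\beta/2}$. Small eddies thus exclude $\beta<0$. Large eddies become available as $\nu\to0$, and they exclude $\beta>0$. Lemma~\ref{l:Test} and the Banach-Steinhaus theorem turn this into a proof of \eqref{i:1} $\Rightarrow$ \eqref{i:3} and \eqref{i:4} $\Rightarrow$ \eqref{i:6} in which no limit of solutions is taken. Since \eqref{i:5} and \eqref{i:2} coincide when $\beta=0$, the second run of the category argument disappears along with the two limits.

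The only remaining implication of substance is \eqref{i:1} $\Rightarrow$ \eqref{i:2}, and there we claim no new idea. As in~\cite{Lin24}, we use the device of Guerra, Koch and Lindberg~\cite{GKL23} of translating the centre of a ball to infinity. We merge the two rescalings of~\cite{Lin24} into one, and we prove the required compactness by the classical method of Leray and Hopf~\cite{Ler34,Hop51}.

\subsection{Necessary conditions on the datum}
Lemma~\ref{l:Test} concerns individual data, so it also yields examples.

\begin{corollary}\label{c:Example}
Define $\uu_0\in L^2_\sigma$ by
\[\uu_0(x):=\frac{(-x_2,x_1,0)}{\abs{x}^{5/2}\log(1/\abs{x})}\quad\text{for }0<\abs{x}<\tfrac12,\qquad \uu_0(x):=0\quad\text{otherwise}.\]
Let $\nu,T>0$, let $r,s\in[1,\infty]$ satisfy $\frac{5}{3r}+\frac2s<1$, and let $X$ be $s$-homogeneous. Then no weak solution of \eqref{e:NS} on $[0,T)$ belongs to $L^r(0,T;X)$. In particular, none belongs to $L^4(0,T;L^4)$.
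\end{corollary}

The idea of deducing regularity of the datum from integrability of the solution appears in the work of Farwig and Sohr~\cite{FS09}. As adapted in~\cite[\S4.3]{Lin24}, their argument gives a Besov condition on $\uu_0$, which generically rules out $L^r(0,T;L^s)$ for $\frac2r+\frac3s<\frac54$ but does not reach $r=s=4$. Linearity is exploited in a different way in~\cite{GKL23} and~\cite[\S3]{Lin24}, where the equations themselves are relaxed to a linear system in order to treat Lebesgue spaces. The threshold $\beta=0$ also occurs in the work of Leslie and Shvydkoy~\cite[\S3]{LS18}. They derive Morrey bounds up to the first blow-up time from $L^r_tL^s_x$ integrability and the local energy equality. Lemma~\ref{l:Test} is an elementary relative of their estimate, with momentum in place of energy.

In \S\ref{s:Preliminaries} we record a Lipschitz estimate in time and the compactness that it implies. The exponents are treated in \S\ref{s:Exponents}, and \S\ref{s:Proof} completes the proofs of Theorem~\ref{t:Main} and Corollary~\ref{c:Example}.

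\section{Preliminaries}\label{s:Preliminaries}

\subsection{Function spaces}
We adopt the assumptions of Theorem~\ref{t:Main}. Since $L^2_\sigma$ and $Z$ embed continuously in $\mathcal S'$, the space $D$ is complete. By Baire's theorem it is non-meagre in itself. We use the Banach-Steinhaus theorem in the following form~\cite[Theorem 2.5]{Rud91}: \emph{if a family of bounded linear functionals on a Banach space is bounded at each point of a non-meagre set, then it is bounded in norm.}

The dilations $\delta_\lambda\vv:=\lambda^{-3/2}\vv(\cdot/\lambda)$ preserve the $L^2$ inner product $\ip{\cdot}{\cdot}$. By homogeneity, there is $\kappa>0$ such that
\begin{equation}\label{e:Dilations}
\norm{\delta_\lambda\vv}_D\leq\kappa\norm{\vv}_D,\qquad \norm{\delta_\lambda\vv}_X\leq\kappa\lambda^{\frac3s-\frac32}\norm{\vv}_X\qquad\text{for all }\lambda>0.
\end{equation}

\subsection{Weak solutions}
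Let $\uu\in\W_\nu(\uu_0)$ with $\norm{\uu}_{L^\infty(0,\infty;L^2)}\leq M$, and let $\varphi\in C^\infty_{c,\sigma}$. Taking $\psi(x,t)=\eta(t)\varphi(x)$ in \eqref{e:Weak}, we see that $t\mapsto\ip{\uu(t)}{\varphi}$ has initial value $\ip{\uu_0}{\varphi}$ and weak derivative $\int(\uu\otimes\uu:\nabla\varphi+\nu\uu\cdot\Delta\varphi)\,dx$. Hence, for all $t,t'\geq0$,
\begin{equation}\label{e:Lipschitz}
\abs{\ip{\uu(t)-\uu(t')}{\varphi}}\leq\big(M^2\norm{\nabla\varphi}_{L^\infty}+\nu M\norm{\Delta\varphi}_{L^2}\big)\abs{t-t'}.
\end{equation}
Both of our lemmas rest on this inequality. They concern the sets
\[G_{\nu,M}:=\{\uu_0\in L^2_\sigma:\text{some }\uu\in\W_\nu(\uu_0)\text{ has }E_\nu(\uu)\leq M\text{ and }\norm{\uu}_Y\leq M\}.\]
The first one is standard, and it is needed only for \eqref{i:1} $\Rightarrow$ \eqref{i:2}.

\begin{lemma}\label{l:Closed}
For all $\nu,M>0$, the set $G_{\nu,M}$ is weakly sequentially closed in $L^2_\sigma$.
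\end{lemma}

\begin{proof}
Let $G_{\nu,M}\ni\uu_{0,j}\rightharpoonup\uu_0$, and let $\uu_j$ be corresponding solutions. By \eqref{e:Lipschitz}, the functions $\ip{\uu_j(\cdot)}{\varphi}$ are uniformly bounded and equicontinuous for each $\varphi\in C^\infty_{c,\sigma}$. Apply the Arzel\`a-Ascoli theorem for countably many $\varphi$ that are dense in $L^2_\sigma$. Since $\norm{\uu_j(t)}_{L^2}\leq M$, a diagonal subsequence satisfies $\uu_j(t)\rightharpoonup\uu(t)$ in $L^2_\sigma$ for every $t\geq0$, with $\uu$ weakly continuous. By dominated convergence, $\uu_j\overset{*}{\rightharpoonup}\uu$ in $L^\infty(0,\infty;L^2)$. Thus $E_\nu(\uu)\leq M$ by lower semicontinuity, and $\norm{\uu}_Y\leq M$ by the Fatou property.

Let $K\subset\R^3\times[0,\infty)$ be compact, and let $\rho_h$ be a standard spatial mollifier supported in $B(0,h)$. For fixed $h$ we have $\rho_h*\uu_j\to\rho_h*\uu$ pointwise and boundedly, and therefore in $L^2(K)$. As $\norm{\ww-\rho_h*\ww}_{L^2}\leq h\norm{\nabla\ww}_{L^2}$ for $\ww\in H^1$, we get
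\[\limsup_{j\to\infty}\norm{\uu_j-\uu}_{L^2(K)}\leq 2hM/\sqrt\nu\qquad\text{for all }h>0.\]
So $\uu_j\to\uu$ in $L^2(K)$, every term of \eqref{e:Weak} converges, and $\uu\in\W_\nu(\uu_0)$.
\end{proof}

\section{The restrictions on the exponents}\label{s:Exponents}

Set $\gamma:=\beta/(2+\frac2r)$, and note that $\gamma$ and $\beta$ have the same sign.

\begin{lemma}\label{l:Test}
Let $\varphi\in C^\infty_{c,\sigma}$ and $M>0$. There is $C=C(X,\varphi,M)$ such that, for every $\nu>0$ and $\uu_0\in G_{\nu,M}$,
\[\lambda^\gamma\abs{\ip{\uu_0}{\delta_\lambda\varphi}}\leq C\qquad\text{whenever }0<\lambda\leq\nu^{-2}.\]
\end{lemma}

\begin{proof}
Let $\uu$ be a solution as in the definition of $G_{\nu,M}$. The implicit constants below depend only on $X$, $\varphi$ and $M$. Since $\nu\leq\lambda^{-1/2}$, we have
\[\norm{\nabla\delta_\lambda\varphi}_{L^\infty}+\nu\norm{\Delta\delta_\lambda\varphi}_{L^2}\lesssim\lambda^{-\frac52}+\nu\lambda^{-2}\lesssim\lambda^{-\frac52}.\]
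Use \eqref{e:Lipschitz} for the test field $\delta_\lambda\varphi$, followed by $X\hookrightarrow\mathcal S'$ and \eqref{e:Dilations}. For a.e.\ $t>0$ this gives
\[\abs{\ip{\uu_0}{\delta_\lambda\varphi}}\lesssim\lambda^{-\frac52}t+\abs{\ip{\delta_{1/\lambda}\uu(t)}{\varphi}}\lesssim\lambda^{-\frac52}t+\lambda^{\frac32-\frac3s}\norm{\uu(t)}_X.\]
Now average over $0<t<\tau:=\lambda^{\frac52-\gamma}$. By H\"older's inequality,
\[\abs{\ip{\uu_0}{\delta_\lambda\varphi}}\lesssim\lambda^{-\frac52}\tau+\lambda^{\frac32-\frac3s}\tau^{-\frac1r}=\lambda^{-\gamma}+\lambda^{-\frac\beta2+\frac\gamma r}=2\lambda^{-\gamma}.\qedhere\]
\end{proof}

\begin{proof}[Proof of \eqref{i:1} $\Rightarrow$ \eqref{i:3} and \eqref{i:4} $\Rightarrow$ \eqref{i:6}]
Since $D\neq\{0\}$, we can fix $\ww\in D$ and $\varphi\in C^\infty_{c,\sigma}$ with $\norm{\ww}_D=\ip{\ww}{\varphi}=1$. Define bounded linear functionals on $D$ by
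\[L_\lambda\uu_0:=\lambda^\gamma\ip{\uu_0}{\delta_\lambda\varphi},\qquad\lambda>0.\]
Then $L_\lambda(\delta_\lambda\ww)=\lambda^\gamma$, and so $\lambda^\gamma\leq\kappa\norm{L_\lambda}_{D^*}$ by \eqref{e:Dilations}.

Assume \eqref{i:1}. Each datum in the non-meagre set lies in $G_{\nu,M}$ for some $M$, so by Lemma~\ref{l:Test} the family $(L_\lambda)_{0<\lambda\leq\nu^{-2}}$ is bounded at that datum. By the Banach-Steinhaus theorem, $\lambda^\gamma$ is bounded on $(0,\nu^{-2}]$. Hence $\gamma\geq0$.

Assume \eqref{i:4}. Each datum in the non-meagre set now lies in $G_{\nu,M}$ for one $M$ and arbitrarily small $\nu$. The constant in Lemma~\ref{l:Test} does not depend on $\nu$, so the whole family $(L_\lambda)_{\lambda>0}$ is bounded at that datum. Thus $\lambda^\gamma$ is bounded on $(0,\infty)$, and $\gamma=0$.
\end{proof}

\begin{remark}
This section uses neither translation invariance, nor the Fatou property, nor any bound on $\nabla\uu$. Moreover, \eqref{i:6} still follows if $\limsup$ is replaced by $\liminf$ in \eqref{i:4}.
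\end{remark}

\section{The proofs of Theorem \ref{t:Main} and Corollary \ref{c:Example}}\label{s:Proof}

\subsection{The remaining implications of Theorem \ref{t:Main}}
We first treat a fixed viscosity.

\begin{proof}[Proof of \eqref{i:1} $\Leftrightarrow$ \eqref{i:2}]
Claim \eqref{i:2} implies \eqref{i:1} because $D$ is non-meagre in itself. Conversely, suppose \eqref{i:1} holds with viscosity $\mu$. The sets $D\cap G_{\mu,M}$, $M\in\N$, have a non-meagre union, and they are closed in $D$ by Lemma~\ref{l:Closed}. One of them therefore contains a ball $\bar B_D(\ww,\epsilon)$. If $\norm{\vv_0}_D\leq\epsilon$ and $j\in\N$, then $\vv_0(\cdot+je_1)+\ww$ lies in this ball. Since $G_{\mu,M}$ is translation invariant,
\[G_{\mu,M}\ni\vv_0+\ww(\cdot-je_1)\rightharpoonup\vv_0\quad\text{in }L^2_\sigma\text{ as }j\to\infty.\]
By Lemma~\ref{l:Closed}, it follows that $\bar B_D(0,\epsilon)\subset G_{\mu,M}$.

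Let $\nu>0$ and $\uu_0\in D$. If $\uu_0=0$, take $\uu=0$. Otherwise set
\[m:=\kappa\norm{\uu_0}_D/\epsilon,\qquad\lambda:=(m\mu/\nu)^2,\qquad\vv_0:=m^{-1}\delta_{1/\lambda}\uu_0.\]
By \eqref{e:Dilations}, $\norm{\vv_0}_D\leq\epsilon$, so some $\vv\in\W_\mu(\vv_0)$ has $E_\mu(\vv)\leq M$ and $\norm{\vv}_Y\leq M$. The field
\[\uu(x,t):=m\lambda^{-\frac32}\,\vv\big(x/\lambda,\,m\lambda^{-\frac52}t\big)\]
is a weak solution with datum $\uu_0$ and viscosity $m\lambda^{-1/2}\mu=\nu$. A change of variables, \eqref{e:Dilations} and the identity $\alpha=\beta+1-\frac1r$ give
\[E_\nu(\uu)=mE_\mu(\vv)\leq Mm,\qquad
\norm{\uu}_Y\leq\kappa\,m^{1-\frac1r}\lambda^{\frac\beta2}\norm{\vv}_Y\leq\kappa M(\mu/\nu)^\beta m^\alpha.\]
As $m$ is a fixed multiple of $\norm{\uu_0}_D$, this is \eqref{i:2}.
\end{proof}

\begin{proof}[Proof of \eqref{i:2} $\Leftarrow$ \eqref{i:4} $\Leftrightarrow$ \eqref{i:5} $\Rightarrow$ \eqref{i:6}]
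Assume \eqref{i:4}. Each datum in the non-meagre set has a solution in $Y$ for one of the countably many viscosities $\nu=1/k$, $k\in\N$. Hence \eqref{i:1} holds, and so does \eqref{i:2}. By \S\ref{s:Exponents} we have $\beta=0$, and then \eqref{i:5} is the same statement as \eqref{i:2}.

Conversely, choosing $\tilde\nu=\nu\leq\nu_0$ in \eqref{i:5} shows that the set in \eqref{i:4} is all of $D$. Thus \eqref{i:5} implies \eqref{i:4}, and hence \eqref{i:6}. Theorem~\ref{t:Main} is proved.
\end{proof}

\subsection{The proof of Corollary \ref{c:Example}}
We test the datum against a field of the same shape.

\begin{proof}
The datum is square integrable, since $\abs{x}^{-3}\log^{-2}(1/\abs{x})$ is integrable on $B(0,\frac12)$. Every locally integrable field of the form $g(\abs{x})(-x_2,x_1,0)$ is solenoidal, because $(-x_2,x_1,0)\cdot\nabla f$ has mean zero on spheres about the origin for each test function $f$. Thus $\uu_0\in L^2_\sigma$.

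Choose a non-zero $g\in C_c^\infty(1,2)$ with $g\geq0$, and let $\varphi(x):=g(\abs{x})(-x_2,x_1,0)$. There is $c>0$ such that, for $0<\lambda<\frac14$,
\[\ip{\uu_0}{\delta_\lambda\varphi}=\int_{1<\abs{y}<2}\frac{(y_1^2+y_2^2)\,g(\abs{y})}{\abs{y}^{5/2}\log(1/(\lambda\abs{y}))}\,dy\geq\frac{c}{\log(1/\lambda)}.\]
Suppose that a weak solution $\uu$ on $[0,T)$ belongs to $L^r(0,T;X)$. The proof of Lemma~\ref{l:Test} needs only that $X$ is $s$-homogeneous, and it involves $\uu$ only at times $t<\lambda^{5/2-\gamma}$. Since $\gamma<0$, that proof applies for all small $\lambda$ and gives $\ip{\uu_0}{\delta_\lambda\varphi}\leq C\lambda^{\abs{\gamma}}$. The two bounds contradict each other as $\lambda\to0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{FS09}
R. Farwig and H. Sohr, \emph{Optimal initial value conditions for the existence of local strong solutions of the Navier-Stokes equations}, Math. Ann. \textbf{345} (2009), 631--642.

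\bibitem{GKL23}
A. Guerra, L. Koch and S. Lindberg, \emph{Nonlinear open mapping principles, with applications to the Jacobian equation and other scale-invariant PDEs}, Adv. Math. \textbf{415} (2023), 108869; arXiv:2010.10497.

\bibitem{Hop51}
E. Hopf, \emph{\"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen Grundgleichungen}, Math. Nachr. \textbf{4} (1951), 213--231.

\bibitem{Ler34}
J. Leray, \emph{Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math. \textbf{63} (1934), 193--248.

\bibitem{LS18}
T. M. Leslie and R. Shvydkoy, \emph{The energy measure for the Euler and Navier-Stokes equations}, Arch. Ration. Mech. Anal. \textbf{230} (2018), 459--492; arXiv:1705.04420.

\bibitem{Lin24}
S. Lindberg, \emph{On the integrability properties of Leray-Hopf solutions of the Navier-Stokes equations on $\R^3$}, arXiv:2412.13066 (2024).

\bibitem{Lio60}
J.-L. Lions, \emph{Sur la r\'egularit\'e et l'unicit\'e des solutions turbulentes des \'equations de Navier Stokes}, Rend. Sem. Mat. Univ. Padova \textbf{30} (1960), 16--23.

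\bibitem{RRS16}
J. C. Robinson, J. L. Rodrigo and W. Sadowski, \emph{The three-dimensional Navier-Stokes equations: classical theory}, Cambridge University Press, Cambridge, 2016.

\bibitem{Rud91}
W. Rudin, \emph{Functional analysis}, 2nd ed., McGraw-Hill, New York, 1991.

\end{thebibliography}

\end{document}
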